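\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\CH}{\mathbf H^2_{\C}}
\newcommand{\PU}{\mathrm{PU}(2,1)}
\newcommand{\inter}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complex Hyperbolic Surface Groups Without Cannon-Thurston Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

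\begin{abstract}
We construct a discrete, purely loxodromic closed surface group in $\PU$ whose limit set is connected but not locally connected. It therefore has no Cannon-Thurston map. Such groups then exist in every rank one symmetric space of non-constant curvature.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper has three goals:\\
1) To show that the existence of Cannon-Thurston maps and the local connectivity of connected limit sets both fail in the complex hyperbolic plane $\CH$, already for closed surface groups without parabolics. This is Theorem \ref{main}.\\
2) To answer Mj's question \cite[Question 6.13]{mj-icm} on the existence of these maps, in the negative, for every rank one symmetric space of non-constant curvature. This is Corollary \ref{rankone}.\\
3) To reduce the construction of such examples to that of a single fibered group whose limit set lies in a tube, and to exhibit one inside a Picard modular lattice. This is done in Theorems \ref{red} and \ref{fibered}.

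\smallskip

Our principal tool is the reduction, Theorem \ref{red}. Its input is a discrete group $T$ containing a vertical Heisenberg translation $t$, together with a finitely generated free subgroup $F$ such that\\
a) $F$ has no parabolics, and\\
b) $F$ has the same limit set as $T$.\\
The limit set of $F$ then runs along a vertical tube out to the fixed point of $t$, although no nontrivial element of $F$ fixes that point. This leaves room to adjoin a loxodromic element which does fix it. The outcome is the following.

\medskip

\noindent{\bf Theorem \ref{main}: }{\it There exist a closed orientable surface $S$ of genus at least two and a discrete faithful representation $\rho:\pi_1(S)\to\PU$, purely loxodromic and with nonempty domain of discontinuity, such that:\\
1) The limit set of $\rho(\pi_1(S))$ is connected but not locally connected.\\
2) There is no continuous $\rho$-equivariant map $\partial\pi_1(S)\to\partial\CH$. In particular, $\rho$ has no Cannon-Thurston map.\\
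3) The restriction of $\rho$ to some finitely generated free subgroup has no Cannon-Thurston map either.}

\medskip

In real hyperbolic $3$-space nothing of this kind happens. After the work of Cannon and Thurston on fibers \cite{ct}, the maps were shown to exist for surface groups by Mj \cite{mj-surface}, for pared manifolds with incompressible boundary by Das and Mj \cite{das-mj}, and for all finitely generated Kleinian groups by Mj \cite{mj-kl}. Connected limit sets of such groups are consequently locally connected. Thus the real dimension four of $\CH$ is the least dimension of a rank one symmetric space in which Theorem \ref{main} can hold.

Baker and Riley \cite{baker-riley} found the first hyperbolic subgroup of a hyperbolic group with no Cannon-Thurston map. The results closest to ours are due to Dular \cite{dular}, for surface groups and free groups, and Ray \cite{ray}, for free groups. They realize variants of the Baker-Riley group in a real hyperbolic space whose dimension is supplied by an embedding theorem of Desgroseilliers and Haglund \cite{dh}. Since $\CH$ contains no totally geodesic real hyperbolic $3$-space, neither these examples nor degenerate Kleinian groups can be transported to it. The examples of \cite{dular, ray} lie in convex cocompact groups. We make no such claim for ours, and we do not treat real hyperbolic spaces.

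\smallskip

Several ingredients have precedents. A free product $F*\langle b\rangle$, with a fixed point of $b$ in the limit set of $F$, is the shape of the example in \cite{baker-riley}. Groups generated by commuting complex reflections in $\PU$ were studied by Granier \cite{granier}; see also \cite{kapovich}. The coloring argument of Section \ref{sec-fibering} is that of Jankiewicz, Norin and Wise \cite{jnw}. Building surface groups from necklaces goes back to Gromov, Lawson and Thurston \cite{glt} and, along Legendrian curves, to Goldman, Kapovich and Leeb \cite{gkl}.

\section{Background}

\subsection{The Complex Hyperbolic Plane}

A general reference is \cite{goldman}. Write vectors of $\C^3$ as $x=(\tau,\zeta,h)$ and put
$$\langle x,x'\rangle=2\zeta\bar\zeta'-\tfrac12(\tau\bar h'+h\bar\tau').$$
The negative lines form $\CH$ and the null lines form the $3$-sphere $\Sp=\partial\CH$. Let $\infty=(1,0,0)$, so that $h(x)=-2\langle x,\infty\rangle$. Every other null line has a unique representative
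$$[\zeta,s]=(2|\zeta|^2+is,\ \zeta,\ 1),\qquad \zeta\in\C,\ s\in\R.$$
These points form the Heisenberg group $\HH$, and we call $\zeta$ the {\bf projection} of $[\zeta,s]$. For $c=[a,s']$ and $\lambda\in\C^*$, the group $\PU$ contains the translation and the similarity
$$n_c[\zeta,s]=[\zeta+a,\ s+s'+4\Im(\zeta\bar a)],\qquad \delta_\lambda[\zeta,s]=[\lambda\zeta,|\lambda|^2s].$$
The translation is {\bf vertical} if $a=0$. Let $w_c$ be the linear form $-2\langle\cdot,c\rangle$. On $\HH$ it is given by
\begin{equation}\label{w}
w_c[\zeta,s]=2|\zeta-a|^2+i\big(s-s'-4\Im(\zeta\bar a)\big).
\end{equation}
The function $|w_c(x)|^{1/2}$ is the Cygan metric on $\HH$. The quantity $w_c(x)$ is unchanged when a translation, or a rotation $\delta_\lambda$ with $|\lambda|=1$, is applied to both $c$ and $x$.

\begin{lemma}\label{est}
Let $c,c',x\in\HH$ satisfy $|w_{c'}(x)|\le\kappa\le|w_c(c')|$, and let $B=\Im w_c(c')$. Then
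$$\text{\rm(a)}\quad |w_c(x)|\ge\big(|w_c(c')|^{1/2}-\kappa^{1/2}\big)^2,\qquad\quad
\text{\rm(b)}\quad |w_c(x)|\ge \frac{|B|}{\sqrt2}-\kappa .$$
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality. For (b), take $c'=[0,0]$, $c=[a,-B]$ and $x=[\zeta,s]$. We have $4|\Im(\zeta\bar a)|\le4|\zeta||\zeta-a|\le2|\zeta|^2+2|\zeta-a|^2$. Hence
$$\sqrt2\,|w_c(x)|\ge\Re w_c(x)+|\Im w_c(x)|\ge|B|-|s|-2|\zeta|^2\ge|B|-\sqrt2\,\kappa.\qedhere$$
\end{proof}

\noindent{\bf Reflections:} For $c\in\HH$ the vector $v_c=c-\infty$ has norm $1$. The complex reflection of order two in $v_c$ is
\begin{equation}\label{refl}
R_c\,x=x+\big(w_c(x)-h(x)\big)v_c .
\end{equation}
It fixes the points of $\HH$ at which $w_c=1$. Call $p,q\in\HH$ {\bf adjacent} if $w_p(q)=2$, that is, if $q=n_p[e,0]$ with $|e|=1$. Since $\langle v_q,v_p\rangle=1-\frac12w_p(q)$, the reflections $R_p$ and $R_q$ then commute.

To a single point $\sigma=\{p\}$ we attach $R_\sigma=R_p$, the center $c_\sigma=p$, and the number $r_\sigma=1$. To an adjacent pair $\sigma=\{p,\,q=n_p[e,0]\}$ we attach $R_\sigma=R_pR_q$, the center $c_\sigma=\frac12(p+q-\infty)=n_p[e/2,0]$, and $r_\sigma=\frac12$. Write $w_\sigma=w_{c_\sigma}$, and let $a_\sigma$ be the projection of $c_\sigma$.

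In both cases $R_\sigma$ is a unitary involution taking the vector $\infty$ to $c_\sigma/r_\sigma$. It follows that, for $x\in\HH\setminus\{c_\sigma\}$,
\begin{equation}\label{inv}
h(R_\sigma x)=w_\sigma(x)/r_\sigma,\qquad w_\sigma(R_\sigma x)\,w_\sigma(x)=r_\sigma^2 ,
\end{equation}
where in the second formula $R_\sigma x$ is rescaled to have $h=1$. Moreover,
\begin{equation}\label{antipode}
\text{if $\sigma$ is a pair and $w_\sigma(x)=\tfrac12$, then }\ \zeta(R_\sigma x)=2a_\sigma-\zeta(x).
\end{equation}
To see this, take $p=[0,0]$ and $q=[1,0]$. At $x$ we have $w_p+w_q=2$ and $w_q-w_p=2-4\zeta$. So $h(R_\sigma x)=1$, and \eqref{refl} gives $\zeta(R_\sigma x)=\zeta+w_q-1=1-\zeta$.

\subsection{Limit Sets and Cannon-Thurston Maps}

The limit set of a discrete group $\Gamma<\PU$ is denoted by $\Lambda_\Gamma$, and its complement in $\Sp$ by $\Omega_\Gamma$. We use the following standard facts. If $\Gamma$ is non-elementary, then $\Lambda_\Gamma$ is the smallest nonempty closed invariant subset of $\Sp$. In that case finite index subgroups and infinite normal subgroups have the same limit set as $\Gamma$. A point lies in $\Omega_\Gamma$ if some neighborhood of it meets only finitely many of its translates. The limit set of a one-ended discrete group is connected.

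A nonempty open subset of $\Sp$ is {\bf wandering} for a representation into $\PU$ if it is disjoint from its translates by all nontrivial elements. A representation with a wandering set is discrete and faithful.

\begin{lemma}\label{lox}
If $g\in\PU$ maps a nonempty compact set $C\ne\Sp$ into its interior, then $g$ is loxodromic.
\end{lemma}

\begin{proof}
The set $\inter C\setminus gC$ is wandering for $\langle g\rangle$, so $g$ is not elliptic. The sets $\bigcap_{n\ge0}g^nC$ and $\bigcap_{n\ge 0}g^{-n}(\Sp\setminus\inter C)$ are disjoint, nonempty, compact and invariant, so $g$ is not parabolic.
\end{proof}

\begin{defn}
Let a hyperbolic group $\Gamma$ act discretely on a rank one symmetric space $X$. A {\bf Cannon-Thurston map} is a continuous extension $\Gamma\cup\partial\Gamma\to X\cup\partial X$ of an orbit map.
\end{defn}

Its restriction to $\partial\Gamma$ is a continuous equivariant map to $\partial X$.

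\begin{lemma}\label{lc}
Let $\Gamma$ be a closed surface group of genus at least two, acting discretely and faithfully on $X$. If there is a continuous equivariant map $\psi:\partial\Gamma\to\partial X$, and $\Gamma$ is purely loxodromic, then the limit set is locally connected.
\end{lemma}

\begin{proof}
The map $\psi$ takes fixed points of nontrivial elements to fixed points, so it takes a dense subset of $\partial\Gamma$ into the limit set. Its image is closed and invariant, hence equal to the limit set. A continuous image of a circle in $\partial X$ is locally connected.
\end{proof}

\subsection{Coxeter Groups and Fibering}

Let $L$ be a triangle-free graph, possibly infinite. A {\bf simplex} of $L$ is a vertex or an edge, regarded as a set of vertices. The right-angled Coxeter group $W_L$ is generated by involutions $R_v$, one for each vertex, with adjacent ones commuting. Put $R_\sigma=\prod_{v\in\sigma}R_v$.

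Write $\sigma\to\sigma'$ if the simplices $\sigma,\sigma'$ are disjoint and no vertex of $\sigma'$ is adjacent to all vertices of $\sigma$. The generators that shorten a nontrivial element of $W_L$ from the left form a simplex \cite{davis}. Removing them repeatedly gives the {\bf normal form}
$$R_{\sigma_1}R_{\sigma_2}\cdots R_{\sigma_k},\qquad \sigma_1\to\sigma_2\to\dots\to\sigma_k .$$
The Davis complex of $W_L$ is a contractible square complex. Its $1$-skeleton is the Cayley graph, and all its vertex links are $L$ \cite{davis}. We also need three published theorems.

\begin{theorem}[Bestvina-Brady \cite{bb}]\label{morse}
Let $f$ be a real function on a square complex which is affine on cells, nonconstant on edges and integer valued on vertices. If all ascending and descending links are contractible, then the inclusion of $f^{-1}(\frac12)$ is a homotopy equivalence.
\end{theorem}

\begin{theorem}[Bieri-Neumann-Strebel \cite{bns}]\label{open}
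Let $G$ be finitely generated and let $\phi_0,\phi_1:G\to\Z$ be homomorphisms. If $\phi_0$ is nonzero and has finitely generated kernel, then $N\phi_0+\phi_1$ has finitely generated kernel for all large integers $N$.
\end{theorem}

\begin{theorem}[Feighn-Handel \cite{fh}, Bieri \cite{bieri}]\label{free}
Let $G=F_0\rtimes\Z$, with $F_0$ free of finite rank. Every finitely generated normal subgroup of infinite index in $G$ is free.
\end{theorem}

Indeed, such a subgroup is finitely presented by \cite{fh}. By \cite{bieri}, a finitely presented normal subgroup of infinite index in a finitely generated group of cohomological dimension at most two is free.

\section{Reduction Theorem and Surface Groups}

\subsection{The Reduction Theorem}

Let $U=\{[\zeta,s]:|\zeta|<3\}$. Its closure $\overline U$ and boundary $\partial U$ are taken in $\HH$.

\begin{defn}\label{tubular}
A non-elementary discrete group $T<\PU$ is {\bf tubular} if there are a nontrivial vertical translation $t\in T$ and a $t$-invariant set $K\subset U$, closed in $\HH$, such that:\\
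{\rm(T1)} $\gamma(\Sp\setminus U)\subset K$ for all $\gamma\in T\setminus\langle t\rangle$.\\
{\rm(T2)} $T\cdot(\overline U\setminus K)$ contains a connected $T$-invariant set that meets $\partial U$.
\end{defn}

By (T1), the stabilizer of $\infty$ in $T$ is $\langle t\rangle$. Also $\Lambda_T$ is the closure of $T\infty$, and so lies in $K\cup\{\infty\}$.

We first describe the idea. Suppose $F<T$ has no parabolics and $\Lambda_F=\Lambda_T$. Every nontrivial element of $F$ throws the whole exterior of the tube into the tube. Move the tube away from the axis $\{\zeta=0\}$ and let $b$ be a large dilation. Then $F$ and $b$ play ping-pong, although $b$ fixes the point $\infty\in\Lambda_F$. The sets $b^{-n}\Lambda_F$ lie in disjoint parallel tubes, which grow thinner but remain infinitely long. They converge to the axis like the teeth of a comb. It remains to enlarge the free group $F*\langle b\rangle$ to a closed surface group without joining the teeth, and the next proposition does this.

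\begin{prop}\label{necklace}
Let $\Gamma_0<\PU$ be a discrete, purely loxodromic free group of finite rank at least two. Let $\Omega_1\subset\Omega_{\Gamma_0}$ be a nonempty connected invariant open set. Then $\Gamma_0$ is contained in a discrete, purely loxodromic, closed orientable surface group $\Gamma<\PU$ such that $\Omega_1\setminus\Gamma_0C\subset\Omega_\Gamma$ for some compact set $C\subset\Omega_1$.
\end{prop}

The proof is given in Section \ref{sec-necklace}.

\begin{theorem}\label{red}
Let $T$ be tubular, and let $F<T$ be a finitely generated, purely loxodromic free subgroup with $\Lambda_F=\Lambda_T$. Then $F$ is contained in a discrete, purely loxodromic, closed orientable surface group $\Gamma<\PU$ such that $\Omega_\Gamma\neq\emptyset$ and $\Lambda_\Gamma$ is not locally connected. Further, $\Gamma$ has a finitely generated free subgroup with no Cannon-Thurston map.
\end{theorem}

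\begin{proof}
Conjugate by $n_{[5,0]}$, so that now $U=\{|\zeta-5|<3\}\subset\{2<|\zeta|<8\}$. Let $b=\delta_{10}$ and $\Gamma_0=F*\langle b\rangle$. Define subsets of $\HH$ by
$$A=\{1<|\zeta|<9\},\qquad G=\{8<|\zeta|<20\},\qquad Y=\{9<|\zeta|<10\},$$
and put $E=\Sp\setminus A$. Since $F\cap\langle t\rangle$ is trivial, (T1) gives
\begin{equation}\label{pp}
f(\Sp\setminus U)\subset K\subset U\subset A\quad(f\in F\setminus\{1\}),\qquad b^nA\subset E\subset\Sp\setminus U\quad(n\ne0).
\end{equation}

\noindent{\bf Step 1: $\Gamma_0$ is discrete, faithful and purely loxodromic.}
All the sets $b^nG$ miss $U$. By \eqref{pp}, an element of $\Gamma_0\setminus\langle b\rangle$ therefore maps $G$ into some $b^nU$, which misses $G$. Also $b^nG\cap G=\emptyset$ for $n\ne0$. So $G$ is wandering for $\Gamma_0$.

An element not conjugate into $F$ or $\langle b\rangle$ is conjugate to $f_1b^{n_1}\cdots f_kb^{n_k}$ with all factors nontrivial. This product maps the compact set $\overline U\cup\{\infty\}$ into $U$. It is loxodromic by Lemma \ref{lox}.

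\smallskip

\noindent{\bf Step 2: An invariant domain.}
Let $P=T\cdot(A\setminus K)$, an open subset of $\Omega_T$. Every $T$-translate of $E$ is equal to $E$ or contained in $K$. Hence $P$ misses $T\cdot E$, and in particular $P\subset A$. By \eqref{pp}, $\gamma P\subset F\cdot E$ for every $\gamma\in\Gamma_0\setminus F$. Thus $\gamma P\cap P=\emptyset$ for these $\gamma$, and $P\subset\Omega_{\Gamma_0}$.

By (T2), some $T$-invariant component $P_1$ of $P$ meets $\partial U$. It contains the connected set $A\setminus U$. So $G$ meets both $P_1$ and $bP_1$, and
$$\Omega_1=\Gamma_0\cdot(P_1\cup G)$$
is a connected invariant open subset of $\Omega_{\Gamma_0}$.

We claim that $\Gamma_0C\cap Y$ is bounded in $\HH$ for each compact $C\subset\Omega_1$. We have $b^nY\subset E$ for all $n\in\Z$. So \eqref{pp} gives $\Gamma_0Y\subset F\cdot E$, and $Y$ misses $\Gamma_0P$. By compactness, $\Gamma_0C\subset\Gamma_0P\cup\Gamma_0C'$ for some compact $C'\subset G$. As $Y\subset G$ and $G$ is wandering, $\Gamma_0C\cap Y\subset C'$. This proves the claim.

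\smallskip

\noindent{\bf Step 3: The limit set.}
Let $\Gamma\supset\Gamma_0$ be given by Proposition \ref{necklace}. By the claim there is $s_0>0$ with $Y\cap\{s>s_0\}\subset\Omega_\Gamma$. Applying $b^{-n}$, we find
\begin{equation}\label{gaps}
\big\{\,9\cdot10^{-n}<|\zeta|<10^{1-n},\ \ s>10^{-2n}s_0\,\big\}\subset\Omega_\Gamma\qquad(n\ge0).
\end{equation}
The set $\Lambda_F=\Lambda_T$ is $t$-invariant and contains a point of $U$, with projection $\zeta_0\ne0$ say. So there are points
$$x_n=[10^{-n}\zeta_0,s_n]\in b^{-n}\Lambda_F\subset\Lambda_\Gamma\qquad\text{with } s_n\to1 .$$
Their limit $x=[0,1]$ lies in $\Lambda_\Gamma$.

Let $Q$ be a connected subset of $\Lambda_\Gamma\cap\{s>\frac12\}$ containing $x$. The values of $|\zeta|$ on $Q$ form an interval containing $0$. By \eqref{gaps} this interval omits arbitrarily small positive numbers, so it is $\{0\}$. Thus $Q$ contains no $x_n$ and is not a neighborhood of $x$ in $\Lambda_\Gamma$. Hence $\Lambda_\Gamma$ is not locally connected at $x$.

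Finally, suppose $\psi:\partial\Gamma_0\to\Sp$ is continuous and equivariant. Then $\psi(\partial F)\supset\Lambda_F$. The sets $b^{-n}\partial F$ shrink to a point in the boundary of the free group $\Gamma_0$. So the spherical diameter of $b^{-n}\Lambda_F$ tends to zero. This is false, since $b^{-n}\Lambda_F$ contains both $\infty$ and $x_n$. Hence $\Gamma_0$ has no Cannon-Thurston map.
\end{proof}

\subsection{Necklaces}\label{sec-necklace}

We prove Proposition \ref{necklace} by placing tiny mirrors along curves that represent the boundary of a surface with fundamental group $\Gamma_0$.

\begin{proof}[Proof of Proposition \ref{necklace}]
Identify $\Gamma_0$ with the fundamental group of a compact planar surface $\Sigma$. The quotient $M=\Omega_1/\Gamma_0$ is a contact $3$-manifold. Since $\Omega_1$ is connected, $\pi_1(M)\to\Gamma_0$ is onto. So there are disjoint knots in $M$ whose images in $\Gamma_0$ represent the boundary curves of $\Sigma$. We may take them smooth and Legendrian \cite[Theorem 3.3.1]{geiges}. Parametrize each by $\R/\Z$. Their lifts to $\Omega_1$ are lines $\ell:\R\to\Omega_1$, which correspond equivariantly to the boundary lines of the universal cover of $\Sigma$.

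\smallskip

\noindent{\bf Step 1: Frames.}
Let $o=[0,0]$, and let $\mathfrak p$ be the Lie algebra of its stabilizer. Let $X$ generate the one-parameter group $\theta\mapsto n_{[\theta,0]}$, and let $X_o$ be the resulting contact vector at $o$. The group $\PU$ is transitive on nonzero contact vectors. The stabilizer of $X_o$ is the unipotent radical of the stabilizer of $o$, which is connected. Hence we can choose, smoothly along each line and $\Gamma_0$-equivariantly, elements $g(u)\in\PU$ carrying $X_o$ to $\ell'(u)$. Then $g^{-1}g'$ is periodic and takes values in $X+\mathfrak p$.

Let $N$ be a large even integer, and put $\epsilon=1/N$. The operator $\operatorname{Ad}(\delta_\epsilon^{-1})$ multiplies $X$ by $\epsilon^{-1}$ and has eigenvalues $1,\epsilon,\epsilon^2$ on $\mathfrak p$. Therefore the path $y(\theta)=\delta_\epsilon^{-1}g(u)^{-1}g(u+\epsilon\theta)\delta_\epsilon$ satisfies $y^{-1}y'=X+O(\epsilon)$. Putting $g_j=g(j/N)\,\delta_\epsilon$, we get for each fixed $k\in\Z$
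\begin{equation}\label{frames}
g_j^{-1}g_{j+k}\longrightarrow n_{[k,0]}\quad\text{as }N\to\infty,\text{ uniformly in $j$ and in the line.}
\end{equation}

\noindent{\bf Step 2: Mirrors.}
Let $\CC$ be the graph whose vertices are the points $\ell(j/N)$, with consecutive points on each line joined by an edge. Fix a line and denote its vertices by $j\in\Z$. For even $j$, let $R_j$ be the complex reflection of order two in $g_jv_o$. For odd $j$, let $R_j$ be the one in the line orthogonal to both $g_{j-1}v_o$ and $g_{j+1}v_o$.

The vectors $v_{[\pm1,0]}$ are independent and orthogonal to $v_o$. So by \eqref{frames}, $R_j$ is well defined for large $N$, and $g_j^{-1}R_jg_j\to R_o$ uniformly. Consecutive reflections commute, and the construction is equivariant because $N$ is even. We obtain a homomorphism
$$\widehat\Gamma=W_\CC\rtimes\Gamma_0\longrightarrow\PU .$$

Define compact sets
$$D_{\{j\}}=g_j\{|w_o|\le\tfrac{11}{10}\},\qquad D_{\{j,j+1\}}=g_j\{|w_{[1/2,0]}|\le\tfrac{11}{20}\}.$$
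Call two simplices of $\CC$ {\bf separated} if they are disjoint and their union is not a simplex. We claim that for large $N$:\\
(i) $R_\sigma(\Sp\setminus\inter D_\sigma)\subset\inter D_\sigma$ for every simplex $\sigma$.\\
(ii) $D_\sigma\cap D_{\sigma'}=\emptyset$ whenever $\sigma,\sigma'$ are separated.

Consider first the limiting configuration, in which $g_j=n_{[j,0]}$. There (i) follows from \eqref{inv}. The sets $D_\sigma$ project into discs of radius less than $\frac34$, and the centers of separated simplices project to points at least $\frac32$ apart. This gives (ii). Both conditions are open. By \eqref{frames}, for large $N$ we therefore get (i), and we get (ii) for pairs within any prescribed distance in $\CC$.

For the other pairs, use a $\Gamma_0$-invariant Riemannian metric on $\Omega_1$. By compactness of the knots there are $c_1,c_2>0$, independent of $N$, with the following properties. The sets $D_{\{j\}}$ and $D_{\{j,j+1\}}$ lie within $c_1/N$ of $\ell(j/N)$. Distinct lines are at least $c_2$ apart. On each line, $d(\ell(u),\ell(u'))\ge c_2\min(1,|u-u'|)$. So for large $N$, (ii) also holds for pairs on different lines and for pairs whose indices differ by more than $2c_1/c_2$. This proves the claim.

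\smallskip

\noindent{\bf Step 3: Discreteness.}
The union $D=\bigcup_\sigma D_\sigma$ has the form $\Gamma_0C$ with $C\subset\Omega_1$ compact. It is closed in $\Omega_1$, and $D\neq\Omega_1$ for large $N$. Consecutive simplices of a normal form are separated. So by (i) and (ii), every nontrivial element of $W_\CC$ maps $\Sp\setminus D$ into $D$. Hence any open subset of $\Omega_1\setminus D$ that is wandering for $\Gamma_0$ is wandering for $\widehat\Gamma$. Thus $\widehat\Gamma$ is discrete and faithful, and $\Omega_1\setminus D\subset\Omega_{\widehat\Gamma}$.

\smallskip

\noindent{\bf Step 4: Elements of infinite order are loxodromic.}
Let $\gamma\in\widehat\Gamma$ have infinite order. Among all expressions $R_{\sigma_1}\cdots R_{\sigma_k}\eta$, with $\eta\in\Gamma_0$, of conjugates of $\gamma$, choose one that minimizes first $\sum|\sigma_i|$ and then $k$. If $k=0$, then $\gamma$ is loxodromic by hypothesis.

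Otherwise, consecutive terms of the sequence $\sigma_1,\dots,\sigma_k,\eta\sigma_1$ are separated. For $k\ge2$ this follows from minimality: after a cyclic conjugation, a common vertex could be cancelled, and two simplices spanning a simplex could be merged. For $k=1$ we have $\eta\neq1$, so $\eta$ moves $\sigma_1$ to another line or shifts it by a nonzero multiple of $N$. By (i) and (ii), the chosen conjugate maps $D_{\sigma_1}$ into its interior. Lemma \ref{lox} applies.

\smallskip

\noindent{\bf Step 5: The surface.}
Divide each boundary circle of $\Sigma$ into $N$ arcs. Then $\widehat\Gamma$ is the fundamental group of the orbifold $\Sigma$ with these arcs as mirrors, meeting at right angles. Define $\widehat\Gamma\to(\Z/2)^2$ by sending even vertices to $(1,0)$, odd vertices to $(0,1)$, and $\Gamma_0$ to $0$. The corresponding cover is a closed orientable surface made of four copies of $\Sigma$. Its fundamental group $\Gamma$ contains $\Gamma_0$. It is torsion-free, hence purely loxodromic by Step 4.
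\end{proof}

\section{A Fibered Tubular Group}

Let $\omega=e^{2\pi i/3}$. The matrices in $\mathrm{GL}_3(\Z[\omega])$ preserving our Hermitian form define a Picard modular lattice in $\PU$. This section supplies the input for Theorem \ref{red} and then draws the conclusions.

\begin{theorem}\label{fibered}
This lattice contains a tubular group $T$ with a finitely generated, purely loxodromic free subgroup $F$ such that $\Lambda_F=\Lambda_T$.
\end{theorem}

\subsection{Thirteen Columns of Mirrors}

Let
$$\LL=\{[a,2\sqrt3\,k]:a\in\Z[\omega],\ k\in\Z\}.$$
This is a subgroup of $\HH$, and we make it a graph by joining adjacent points. The translations $n_c$, $c\in\LL$, and the rotations by sixth roots of unity generate a group of symmetries that is transitive on oriented edges.

Projection is a covering of the triangular lattice graph on $\Z[\omega]$ by $\LL$. Its deck group is generated by $z=n_{[0,2\sqrt3]}$. The boundary of a unit triangle has monodromy $z^{\pm1}$, according to its orientation. For example, one lift is
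$$[0,0],\quad[1,0],\quad[e^{i\pi/3},2\sqrt3],\quad[0,2\sqrt3].$$

Call $[a,2\sqrt3k]$ {\bf even} or {\bf odd} according to the parity of $k+|a|^2$. Along an edge from $a$ to $a+e$, the integer $k$ changes by $\frac2{\sqrt3}\Im(e\bar a)$ and $|a|^2$ changes by $1+2\Re(e\bar a)$. For $\alpha\in\Z[\omega]$, the integers $\frac2{\sqrt3}\Im\alpha$ and $2\Re\alpha$ have the same parity. So adjacent vertices have opposite parities, and $\LL$ is triangle-free. The translation $z$ reverses parity, and $t=z^2$ preserves it.

Put $m_j=j$, $u_j=j+\omega$ and $d_j=j+\bar\omega$. Let $\Pi$ consist of the following thirteen points, all in the disc $|\zeta|\le2$:
$$\begin{array}{ccccccccc}
 &u_{-1}& &u_0& &u_1& &u_2& \\[3pt]
m_{-2}& &\boxed{m_{-1}}& &m_0& &\boxed{m_1}& &m_2\\[5pt]
 &\boxed{d_{-1}}& &\boxed{d_0}& &\boxed{d_1}& &d_2&
\end{array}$$
Let $\Pi_0$ be the set of boxed points and $\Pi_1$ its complement. Let $L$ be the full subgraph of $\LL$ on the vertices over $\Pi$. For $i,j\in\{0,1\}$, let $L_{ij}$ be the full subgraph on the even vertices over $\Pi_i$ and the odd vertices over $\Pi_j$.

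\begin{lemma}\label{trees}
The four graphs $L_{ij}$ are trees.
\end{lemma}

\begin{proof}
The graph spanned by $\Pi_0$ is the triangle $m_{-1}d_{-1}d_0$ with the path $d_0d_1m_1$ attached. The graph spanned by $\Pi_1$ is the path $m_{-2}u_{-1}u_0u_1u_2m_2d_2$, with $m_0$ joined to $u_0$ and $u_1$. Each is connected and has exactly one cycle, a unit triangle. Its preimage $L_{ii}$ is therefore its universal cover.

The remaining thirteen edges are
$$m_{-1}\sim m_{-2},m_0,u_{-1},u_0;\qquad m_1\sim m_0,m_2,u_1,u_2,d_2;$$
$$d_{-1}\sim m_{-2};\qquad d_0\sim m_0;\qquad d_1\sim m_0,d_2 .$$
They form a connected graph on $\Pi$ whose only cycle is the rhombus $m_0m_1d_2d_1$. This cycle has monodromy $t^{\pm1}$. Both $L_{01}$ and $L_{10}$ cover this graph with deck group $\langle t\rangle$, so both are universal covers.
\end{proof}

Let $T=W_L\rtimes\langle t\rangle$, acting through the reflections $R_c$ of \eqref{refl} and the translation $t$. Their matrices have entries in $\Z[\omega]$, so the image of $T$ lies in the Picard lattice and is discrete.

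\subsection{Ping-Pong}

For a simplex $\sigma$ of $\LL$, put $\kappa_\sigma=\frac23$ if $\sigma$ is a vertex and $\kappa_\sigma=\frac12$ if it is an edge. Let
$$K_\sigma=\{x\in\HH:|w_\sigma(x)|\le\kappa_\sigma\}.$$
By \eqref{w}, $K_\sigma$ projects into the closed disc about $a_\sigma$ of radius $1/\sqrt3$ or $1/2$ respectively. The number $r_\sigma^2/\kappa_\sigma$ equals $\frac32$ for a vertex and $\frac12$ for an edge.

\begin{lemma}\label{key}
Suppose $\sigma\to\sigma'$ and $x\in K_{\sigma'}$. Then $|w_\sigma(x)|\ge r_\sigma^2/\kappa_\sigma$, and hence $R_\sigma K_{\sigma'}\subset K_\sigma$. If equality holds, then $\sigma,\sigma'$ are edges and
$$|a_\sigma-a_{\sigma'}|=1,\qquad\zeta(x)=\tfrac12(a_\sigma+a_{\sigma'}),\qquad w_\sigma(x)=w_{\sigma'}(x)=\tfrac12 .$$
\end{lemma}

\begin{proof}
The inclusion follows from the inequality by \eqref{inv}. Write $w_\sigma(c_{\sigma'})=2\Delta^2+iB$, where $\Delta=|a_\sigma-a_{\sigma'}|$. Exchanging the two centers only changes the sign of $B$. We apply parts (a) and (b) of Lemma \ref{est} with $\kappa=\kappa_{\sigma'}$.

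\smallskip

\noindent{\bf Two vertices.} They are distinct and not adjacent, and $B\in2\sqrt3\,\Z$. If $\Delta\le1$, then $B\ne0$, and (b) gives the bound $\sqrt6-\frac23>\frac32$. Otherwise $2\Delta^2\ge6$, and (a) gives the bound $\frac83>\frac32$.

\smallskip

\noindent{\bf A vertex and an edge.} By symmetry the edge is $\{[0,0],[1,0]\}$. The vertex $[a,s]$ is not on it, and $4\Delta^2=|2a-1|^2$, $|B|=|s-2\Im a|$. There are four possibilities.
\begin{itemize}
\item $4\Delta^2=1$. Then $a\in\{0,1\}$ and $s\ne0$, so $|B|\ge2\sqrt3$.
\item $4\Delta^2=3$. Then $a=e^{\pm i\pi/3}$, and $B$ is an odd multiple of $\sqrt3$. We have $|B|=\sqrt3$ only if $s=0$ or $s=4\Im a$, that is, only if the vertex is adjacent to an endpoint of the edge.
\item $4\Delta^2=7$. Again $B$ is an odd multiple of $\sqrt3$, so $|2\Delta^2+iB|\ge\frac12\sqrt{61}>3.9$.
\item $4\Delta^2\ge9$. Then $2\Delta^2>3.9$.
\end{itemize}
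If $\sigma$ is the edge, then $\kappa=\frac23$. We obtain one of the bounds
$$\sqrt{3/2}-\tfrac23>\tfrac12,\qquad\big(\sqrt{3.9}-\sqrt{2/3}\big)^2>\tfrac12 .$$
If $\sigma$ is the vertex, then $\kappa=\frac12$, and $\sigma$ is adjacent to neither endpoint of $\sigma'$. So $|B|\geq2\sqrt3$ in the first two cases, and we obtain one of the bounds
$$\sqrt6-\tfrac12>\tfrac32,\qquad\big(\sqrt{3.9}-\sqrt{1/2}\big)^2>1.6>\tfrac32 .$$

\noindent{\bf Two edges.} Suppose $\Delta<1$. Then the projected edges have a common endpoint. By symmetry, $c_\sigma=[\frac12,0]$ and $c_{\sigma'}=[e/2,s]$, with $e$ a sixth root of unity and $s\in2\sqrt3\,\Z$. The edges are disjoint, so $s\ne0$. Hence $|B|=|s-\Im e|\ge\frac32\sqrt3$, and (b) gives a bound greater than $1$.

Suppose $\Delta\ge1$. Since $|\zeta(x)-a_{\sigma'}|\le\frac12$, we have
$$|w_\sigma(x)|\ge\Re w_\sigma(x)=2|\zeta(x)-a_\sigma|^2\ge\tfrac12 .$$
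Equality forces $\Delta=1$, with $\zeta(x)$ the midpoint of $a_\sigma$ and $a_{\sigma'}$. Then $w_\sigma(x)$ and $w_{\sigma'}(x)$ have real part $\frac12$ and modulus at most $\frac12$, so both equal $\frac12$.
\end{proof}

Let $K$ be the union of the $K_\sigma$ over the simplices of $L$. This union is locally finite, so $K$ is closed in $\HH$. It is $t$-invariant and contained in $U=\{|\zeta|<3\}$.

\begin{prop}\label{istubular}
The group $T$ acts faithfully and is tubular.
\end{prop}

\begin{proof}
On $\HH\setminus U$ we have $|w_\sigma|\ge2$ for every simplex $\sigma$ of $L$. So $R_\sigma(\Sp\setminus U)\subset K_\sigma$ by \eqref{inv}. By Lemma \ref{key}, an element of $W_L$ with normal form $R_{\sigma_1}\cdots R_{\sigma_k}$ maps $\Sp\setminus U$ into $K_{\sigma_1}$. This proves (T1) and faithfulness. Since $T$ contains the parabolic $t$ and does not fix $\infty$, it is non-elementary.

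For (T2), consider the segments
$$I=\{[\theta,\sqrt3]:0\le\theta\le1\},\qquad J=\{[\theta e^{i\pi/6},0]:1/\sqrt2\le\theta\le\sqrt3/2\}.$$
The images of $I$ under the symmetries of $\LL$ form a copy $\LL'$ of the graph $\LL$, shifted vertically by $\sqrt3$. One end of $J$ has $w_o=1$, where $o=[0,0]$, so it is fixed by $R_o$. The other end projects to the midpoint $\mu$ of the edge from $1$ to $e^{i\pi/3}$. The edges of $\LL$ over this edge have centers $[\mu,s]$ with $s\in\sqrt3+2\sqrt3\,\Z$. So this end of $J$ lies on $\LL'$.

We check that $I$ and $J$ miss $K_\sigma$ for every simplex $\sigma$ of $\LL$.

Suppose $x=[\theta,\sqrt3]\in I\cap K_\sigma$. If $\sigma$ is a vertex, then $a_\sigma\in\{0,1\}$, so $|\Im w_\sigma(x)|\ge\sqrt3$, a contradiction. If $\sigma$ is an edge, then $|\theta-a_\sigma|\le\frac12$, so the projected edge ends at $0$ or $1$. Using the symmetry that reverses $I$, we may assume $c_\sigma=[e/2,s]$ with $s\in2\sqrt3\,\Z$. Then $\Im w_\sigma(x)=\sqrt3-s+2\theta\Im e$. If $e$ is not real, then $|\theta-e/2|\le\frac12$ forces $\theta\le\frac12$. In all cases $|\Im w_\sigma(x)|\ge\sqrt3/2>\frac12$, a contradiction. So $\LL'$ misses every $K_\sigma$.

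Suppose $x=[\theta e^{i\pi/6},0]\in J\cap K_\sigma$. By the previous paragraph $\theta<\sqrt3/2$. The projection of $x$ is within $0.16$ of $\mu$, on the side of the origin. So $a_\sigma$ is one of $1$, $e^{i\pi/3}$ if $\sigma$ is a vertex, and one of $\frac12$, $\frac12e^{i\pi/3}$, $\mu$ if $\sigma$ is an edge. In these five cases $\Im w_\sigma(x)$ is congruent modulo $2\sqrt3$ to $-2\theta$, $2\theta$, $-\theta$, $\theta$, $\sqrt3$ respectively. Hence $|\Im w_\sigma(x)|\ge1/\sqrt2>\kappa_\sigma$, a contradiction.

Let $\NN$ be the union of the edges of $\LL'$ contained in $\overline U$ and the segments $n_cJ$, for $c$ a vertex of $L$. These edges form the full preimage in $\LL'$ of a connected planar graph containing a unit triangle, so their union is connected. Each $n_cJ$ ends on one of them, because $\Pi\subset\{|\zeta|\le2\}$. Thus $\NN$ is a connected $t$-invariant subset of $\overline U\setminus K$. It contains $[3,\sqrt3]\in\partial U$ and a fixed point of each generator $R_c$. Hence $T\cdot\NN$ is connected, which proves (T2).
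\end{proof}

\begin{lemma}\label{parabolics}
Every parabolic element of $T$ is conjugate in $T$ to a power of $t$.
\end{lemma}

\begin{proof}
We first show that each $\xi\in\Lambda_T\setminus T\infty$ satisfies $|w_\sigma(\xi)|<\kappa_\sigma$ for some simplex $\sigma$ of $L$.

Write $\xi=\lim\alpha_n\infty$ with $\alpha_n\in W_L$. If the normal form of $\alpha_n$ begins with $\sigma$, then $\alpha_n\infty\in K_\sigma$. By local finiteness we may pass to a subsequence on which the first simplex is a fixed $\sigma_1$. Since $R_{\sigma_1}\xi\ne\infty$, we may repeat this with the second simplex, and so on. We obtain an infinite sequence $\sigma_1\to\sigma_2\to\cdots$ and points
$$x_1=\xi,\qquad x_{j+1}=R_{\sigma_j}x_j,\qquad x_j\in K_{\sigma_j}.$$
Suppose $|w_{\sigma_1}(x_1)|=\kappa_{\sigma_1}$. By \eqref{inv}, equality holds in Lemma \ref{key} at $x_2$, and then inductively at every $x_{j+1}$. With $a_j=a_{\sigma_j}$, that lemma and \eqref{antipode} give
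$$|a_{j+1}-a_j|=1,\qquad\zeta(x_{j+1})=\tfrac12(a_j+a_{j+1}),\qquad\zeta(x_j)=2a_j-\zeta(x_{j+1}).$$
Hence $a_{j-1}+a_{j+1}=2a_j$. So the $a_j$ form an infinite arithmetic progression with step of length $1$. This is impossible, as $|a_j|\le2$.

Now let $\xi$ be the fixed point of a parabolic element of $T$. It is the image of the last nonzero power of the nilpotent part of a matrix over $\Q(\omega)$. So it is spanned by a vector $x\in\Z[\omega]^3$. Suppose $\xi\notin T\infty$. As $\gamma$ ranges over the integral matrices representing elements of $T$, the numbers $|h(\gamma x)|^2$ are positive integers. Replacing $x$ by a translate, we may assume $|h(x)|$ is least among them. Choose $\sigma$ with $|w_\sigma(\xi)|<\kappa_\sigma\le r_\sigma$. Then \eqref{inv} gives $|h(R_\sigma x)|<|h(x)|$, a contradiction. So $\xi\in T\infty$, and the stabilizer of $\infty$ is $\langle t\rangle$.
\end{proof}

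\subsection{Fibering}\label{sec-fibering}

We first fiber a finite index subgroup of $T$ with $t$ in the fiber. We then tilt the fibration so as to remove $t$ from the fiber.

\begin{proof}[Proof of Theorem \ref{fibered}]
Let $D_\infty=\langle y_0,y_1\mid y_0^2,y_1^2\rangle$. Define $\pi:T\to D_\infty\times D_\infty$ as follows. It sends $t$ to $1$. For a vertex $c$ over $\Pi_i$, it sends $R_c$ to $(y_i,1)$ if $c$ is even and to $(1,y_i)$ if $c$ is odd. This is well defined, since adjacent vertices have opposite parities and $t$ preserves both parity and projection.

The group $T$ acts on the Davis complex $\DD$ of $W_L$ with finitely many orbits of cells. No nontrivial power of $t$ preserves a simplex of $L$. So the stabilizer of an edge or a square is conjugate to some $\langle R_p\rangle$ or $\langle R_p,R_q\rangle$.

Identify the Cayley graph of $D_\infty$ with $\R$, with vertex set $\Z$. Then $\pi$ induces an equivariant map $\DD\to\R^2$ taking squares to unit squares. Let $f:\DD\to\R$ be the sum of the two coordinates. At a vertex of $\DD$, the ascending and descending links are $L_{ij}$ and $L_{1-i,1-j}$ for some $i,j$. By Lemma \ref{trees} and Theorem \ref{morse}, the graph $Z=f^{-1}(\frac12)$ is a tree.

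Let $T_1<T$ be the index four subgroup acting on $\R^2$ by translations. It meets the stabilizers of edges and squares trivially. The formula $f(\gamma x)=f(x)+2\phi_0(\gamma)$ defines an epimorphism $\phi_0:T_1\to\Z$. Its kernel acts freely and cocompactly on $Z$, and so is free of finite rank.

Let $\phi_1:T\to\langle t\rangle\cong\Z$ be the projection with kernel $W_L$. For large $N$, let $F$ be the kernel of $\phi=N\phi_0+\phi_1$ on $T_1$. It is finitely generated by Theorem \ref{open}, and free by Theorem \ref{free}.

Every $T$-conjugate of $t^k$ lies in $\ker\pi$, so $\phi$ takes the value $k$ on it. By Lemma \ref{parabolics}, $F$ contains no parabolics. Being discrete and torsion-free, $F$ is purely loxodromic. Finally, $F$ is an infinite normal subgroup of $T_1$, so $\Lambda_F=\Lambda_{T_1}=\Lambda_T$. Together with Proposition \ref{istubular}, this proves the theorem.
\end{proof}

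\subsection{Rank One Symmetric Spaces}

We can now assemble the results.

\begin{theorem}\label{main}
There exist a closed orientable surface $S$ of genus at least two and a discrete faithful representation $\rho:\pi_1(S)\to\PU$, purely loxodromic and with nonempty domain of discontinuity, such that:\\
1) The limit set of $\rho(\pi_1(S))$ is connected but not locally connected.\\
2) There is no continuous $\rho$-equivariant map $\partial\pi_1(S)\to\partial\CH$. In particular, $\rho$ has no Cannon-Thurston map.\\
3) The restriction of $\rho$ to some finitely generated free subgroup has no Cannon-Thurston map either.
\end{theorem}

\begin{proof}
Apply Theorem \ref{red} to the groups of Theorem \ref{fibered}. The resulting surface group $\Gamma$ contains a nonabelian free group, so the genus is at least two. Thus $\Gamma$ is one-ended and $\Lambda_\Gamma$ is connected. Statements (1) and (3) now follow from Theorem \ref{red}, and (2) follows from Lemma \ref{lc}.
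\end{proof}

\begin{cor}\label{rankone}
Let $X$ be a complex or quaternionic hyperbolic space of dimension at least two over its field, or the octonionic hyperbolic plane. Then some closed surface group acts on $X$ freely, properly discontinuously and by loxodromic isometries, with a connected limit set that is not locally connected. This action has no Cannon-Thurston map.
\end{cor}

\begin{proof}
The space $X$ contains a totally geodesic copy of $\CH$, and the action of $\mathrm{SU}(2,1)$ on this copy extends to $X$. The obstruction to lifting $\rho$ to $\mathrm{SU}(2,1)$ lies in $H^2(S;\Z/3)$, and it vanishes on a connected cover of degree three. The resulting action on $X$ is discrete, faithful and purely loxodromic. Its limit set is that of $\rho$. Lemma \ref{lc} completes the proof.
\end{proof}

\begin{thebibliography}{JNW21}

\bibitem[BR13]{baker-riley} O. Baker and T. R. Riley, \emph{Cannon-Thurston maps do not always exist}, Forum Math. Sigma 1 (2013), e3.

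\bibitem[BB97]{bb} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem[Bie76]{bieri} R. Bieri, \emph{Normal subgroups in duality groups and in groups of cohomological dimension 2}, J. Pure Appl. Algebra 7 (1976), 35--51.

\bibitem[BNS87]{bns} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem[CT07]{ct} J. W. Cannon and W. P. Thurston, \emph{Group invariant Peano curves}, Geom. Topol. 11 (2007), 1315--1355.

\bibitem[DM16]{das-mj} S. Das and M. Mj, \emph{Semiconjugacies between relatively hyperbolic boundaries}, Groups Geom. Dyn. 10 (2016).

\bibitem[Dav08]{davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[DH13]{dh} M. Desgroseilliers and F. Haglund, \emph{On some convex cocompact groups in real hyperbolic space}, Geom. Topol. 17 (2013).

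\bibitem[Dul26]{dular} B. Dular, \emph{A surface-group action on real-hyperbolic space with no Cannon-Thurston map}, arXiv:2611.03855.

\bibitem[FH99]{fh} M. Feighn and M. Handel, \emph{Mapping tori of free group automorphisms are coherent}, Ann. of Math. 149 (1999), 1061--1077.

\bibitem[Gei08]{geiges} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem[Gol99]{goldman} W. M. Goldman, \emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem[GKL01]{gkl} W. M. Goldman, M. Kapovich and B. Leeb, \emph{Complex hyperbolic manifolds homotopy equivalent to a Riemann surface}, Comm. Anal. Geom. 9 (2001), 61--95.

\bibitem[Gra15]{granier} J. Granier, \emph{Groupes discrets en g\'eom\'etrie hyperbolique: aspects effectifs}, Ph.D. thesis, Universit\'e de Fribourg, 2015.

\bibitem[GLT88]{glt} M. Gromov, H. B. Lawson and W. P. Thurston, \emph{Hyperbolic 4-manifolds and conformally flat 3-manifolds}, Publ. Math. IH\'ES 68 (1988), 27--45.

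\bibitem[JNW21]{jnw} K. Jankiewicz, S. Norin and D. T. Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu 20 (2021), 957--987.

\bibitem[Kap19]{kapovich} M. Kapovich, \emph{Lectures on complex hyperbolic Kleinian groups}, arXiv:1911.12806.

\bibitem[Mj14]{mj-surface} M. Mj, \emph{Cannon-Thurston maps for surface groups}, Ann. of Math. 179 (2014), 1--80.

\bibitem[Mj17]{mj-kl} M. Mj, \emph{Cannon-Thurston maps for Kleinian groups}, Forum Math. Pi 5 (2017), e1.

\bibitem[Mj18]{mj-icm} M. Mj, \emph{Cannon-Thurston maps}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018; arXiv:1712.00760.

\bibitem[Ray26]{ray} R. Ray, \emph{A real hyperbolic convex cocompact group with a free subgroup without Cannon-Thurston map and another free subgroup with proper conjugation}, arXiv:2612.12693.

\end{thebibliography}

\end{document}
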